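\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
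\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title[Reductivity of the Brauer-Picard group]{Degenerations of finite tensor categories and reductivity of the Brauer-Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Morita equivalences and degenerations lead from any finite tensor category to a {\em polystable} one, whose Morita class cannot be degenerated further. We prove that the Brauer-Picard group of a polystable category is reductive. We also show that such a category is Morita equivalent to the category of modules over a Nichols algebra in the center of a tensor category with finite Brauer-Picard group. A degeneration can change the Morita class only if the center of the limit has non-zero third cohomology.
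\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a finite tensor category $\A$ in the sense of Morita theory are its invertible bimodule categories. They form the {\em Brauer-Picard group} $\BrPic(\A)$, which acts on the Drinfeld center of $\A$. This action gives an isomorphism
\begin{equation}
\label{Phi}
\BrPic(\A)\cong \Aut^{br}(\Z(\A)).
\end{equation}
For a non-degenerate braided category $\C$ there is a parallel isomorphism
\begin{equation}
\label{partial}
\Pic(\C)\cong \Aut^{br}(\C).
\end{equation}
Both were found in \cite{ENO} for fusion categories and were extended to finite tensor categories by Davydov and Nikshych \cite{DN}. A gap in the non-semisimple argument was recently filled by Shimizu and Yadav \cite{SY2}.

It is natural to ask what kind of group appears in \eqref{Phi}. For a fusion category it is finite. In general it is an affine algebraic group \cite{DEN}. For representations of $\wedge(V)\rtimes \mathbb{Z}/2\mathbb{Z}$ its identity component is a projective symplectic group \cite{BN}. For a small quantum group $u_q(\mathfrak g)$ the identity component of \eqref{partial} is the adjoint group of $\mathfrak g$ \cite{DEN}. Lentner and Priel \cite{LP} proposed that Brauer-Picard groups of Hopf algebras have a kind of Bruhat decomposition. All this suggests that in characteristic zero $\BrPic(\A)$ should be {\em reductive}.

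We prove this up to degeneration, with no assumption on the structure of $\A$. Our results are the following.

Call $\A$ {\em polystable} if no category Morita equivalent to $\A$ has a flat degeneration to a category outside of its Morita class, see Definition~\ref{def poly}. Every finite tensor category can be turned into a polystable one by finitely many Morita equivalences and degenerations (Corollary~\ref{existence}).

Our main result, Theorem~\ref{main}, says that {\em the Brauer-Picard group of a polystable category is reductive}. It also says that a polystable category is Morita equivalent to the category of modules over a Nichols algebra in $\Z(\B)$, where $\B$ is a tensor category with finite Brauer-Picard group. Thus, up to deformation, all continuous Morita symmetry of finite tensor categories arises as it does for quantum groups. This extends the lifting method of Andruskiewitsch and Schneider \cite{AS} to arbitrary finite tensor categories, with $\B$ in the role of the coradical.

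Finally, Theorem~\ref{H3} shows that a degeneration with limit $\A_0$ preserves the Morita class when $\Ext^3_{\Z(\A_0)}(\be,\be)=0$. This group vanishes, for instance, for the small quantum groups considered in \cite{GK} with non-degenerate braiding. We do not prove that it always vanishes, and so we do not obtain reductivity for all finite tensor categories. We prove that this one cohomology group is the only obstruction (Corollary~\ref{final}).

The proof starts from a one-parameter subgroup $u(t)$ of $\Aut^{br}(\C)$. The Lagrangian algebras representing $u(t)$ have a limit as $t\to\infty$, and the limit contains a commutative algebra all of whose simple modules are local. Such algebras behave like parabolic subgroups. When $u$ is unipotent and the category is polystable, we find one that is moved by $u(t)$ to an opposite one. An element of the unipotent radical cannot do this.

We rely on the description of exact algebras due to Coulembier, Stroi\'nski, and Zorman \cite{CSZ}. Algebras whose simple modules are local, and the Hopf algebras attached to them, were studied by Creutzig, Lentner, and Rupert \cite{CLR, L}. Meir \cite{Me} identified Nichols algebras with closed orbits in varieties of graded Hopf algebras. The statement of our main theorem is modeled on the reductivity of automorphism groups of K-polystable Fano varieties \cite{ABHX}.

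Section~\ref{prelim} collects the results that we use. Section~\ref{unipotent section} introduces the analogues of parabolic subgroups. In Section~\ref{limit section} we construct the limit of a one-parameter subgroup and deduce a criterion for reductivity of $\Pic(\C)$. In Section~\ref{degeneration section} we study degenerations and prove the main theorems.

\section{Preliminaries}
\label{prelim}

\subsection{General conventions}
\label{conventions}

The ground field $k$ is algebraically closed of characteristic zero. Tensor categories are finite and have simple unit object $\be$. Tensor subcategories are full and closed under subquotients. We write $\A^\op$ for $\A$ with the opposite tensor product and $\C^\rev$ for $\C$ with the reversed braiding. Reductive groups need not be connected.

We use \cite{EGNO} freely, along with the following facts.
\begin{enumerate}
\item[(i)] A fully faithful tensor functor between categories of the same Frobenius-Perron dimension is an equivalence \cite[Section 6.3]{EGNO}.
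\item[(ii)] Two tensor categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 8.12.3]{EGNO}, \cite[Corollary 5.14]{OU}.
\item[(iii)] If $\C$ is non-degenerate then $\Z(\C)\simeq \C\bt\C^\rev$ \cite{Sh1}.
\item[(iv)] One has $\Ext^1(\be,\be)=0$ \cite{EO}. By the K\"unneth formula, each factor of a Deligne product of tensor categories is a Serre subcategory. So it is determined by its simple objects.
\item[(v)] The kernel of $\Aut(\A)\to\Aut^{br}(\Z(\A))$ consists of conjugations by invertible objects \cite{Sh2}. Tensor automorphisms of $\id_{\Z(\A)}$ correspond to invertible objects of $\Z(\A)$ \cite{Sh3}. In particular, both groups are finite.
\end{enumerate}

\subsection{Commutative algebras}
\label{algebras}

A non-zero algebra in a tensor category is {\em simple} if it has no non-trivial two-sided ideals.

\begin{theorem}[{\cite[Theorem 7.1]{CSZ}}]
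\label{CSZ}
An algebra in a tensor category is exact if and only if it has no non-zero nilpotent ideals, if and only if it is a finite product of simple algebras.
\end{theorem}

The next statements are contained in \cite{Sc, SY1}. Let $R$ be a commutative algebra in $\Z(\A)$ that is simple as an algebra in $\A$. Then its modules form a tensor category $\A_R$, and
\begin{equation}
\label{Schauenburg}
\FPdim(\A_R)=\FPdim(\A)/\FPdim(R),\qquad \Z(\A_R)\simeq \Z(\A)_R^\loc,
\end{equation}
where the superscript denotes local modules. Let $R$ be a simple commutative algebra in a non-degenerate braided category $\C$. Then $\D=\C_R^\loc$ is a tensor subcategory of $\C_R$, it is non-degenerate, and
\begin{equation}
\label{factorization}
\FPdim(\D)=\FPdim(\C)/\FPdim(R)^2,\qquad \Z(\C_R)\simeq \C\bt\D^\rev .
\end{equation}
The algebra $R$ is {\em Lagrangian} if $\FPdim(R)^2=\FPdim(\C)$. A surjective central functor $\C\to\A$ with right adjoint $I$ identifies $\A$ with $\C_{I(\be)}$. For the forgetful functor $\Z(\A)\to\A$ the algebra $I(\be)$ is Lagrangian.

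Every simple commutative algebra $R$ in $\Z(\A)$ is contained in a Lagrangian algebra \cite[Theorem 5.13]{OU}. The latter is then a Lagrangian algebra in $\Z(\A)_R^\loc$.

\subsection{Hopf algebras in braided categories}
\label{Hopf}

Let $\D$ be non-degenerate. A category {\em over} $\D$ is a tensor category $\A\supset\D$ with a lift of the inclusion to a braided functor $\D^\rev\to\Z(\A)$. The category $\C_R$ in \eqref{factorization} is an example. Another is the category $\Rep_\D(H)$ of modules over a Hopf algebra $H$ in $\D$. For it one has
\[
\Z(\Rep_\D(H))\simeq\YD(H)\bt\D^\rev,
\]
where $\YD(H)$ is the category of Yetter-Drinfeld modules in $\D$ \cite{LW}. There is a braided equivalence $\YD(H)\simeq\YD(H^*)$ interchanging actions and coactions \cite{BLS}.

A {\em retraction} of a category $\A$ over $\D$ is an exact faithful monoidal functor $\omega:\A\to\D$ that is the identity on $\D$ and takes the half braidings of objects of $\D$ to the braiding of $\D^\rev$. A retraction identifies $\A$, over $\D$, with $\Rep_\D(H)$ for a bialgebra $H$, see \cite{BLV, CLR}. Namely, the monad of $\omega$ is a right exact $\D$-module functor, so it has the form $H\ot-$. This does not use rigidity of $\A$. The bialgebra $H$ is a Hopf algebra if $\A$ is rigid, and also if $H$ is {\em connected graded}, i.e., $H=\bigoplus_{n\geq 0}H_n$ with $H_0=\be$.

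We denote by $H_+$ the augmentation ideal of $H$, by $\Prim(H)$ the subobject of primitives, and set $Q(H)=H_+/H_+^2$. A connected graded Hopf algebra $B$ is a {\em Nichols algebra} if it is generated by $V=B_1$ and $\Prim(B)=V$. Equivalently, $B$ is the image of the Hopf algebra homomorphism from the tensor algebra $T(V)$ to the shuffle algebra $T^c(V)$ that extends $\id_V$.

\subsection{Presentations and groups of autoequivalences}
\label{presentations}

Let $P$ be a projective generator of $\A$. Put $A=\End(P)^\op$ and $T=\Hom(P,P\ot P)$. Then $\A\simeq\Rep(A)$, with the tensor product
\begin{equation}
\label{tensor formula}
X\ot Y=T\ot_{A\ot A}(X\ot_k Y).
\end{equation}
The associativity constraint is an isomorphism between two quotients of $T\ot_kT$. Its graph defines a subspace of $(T\ot_kT)^{\oplus 2}$. A braiding is a linear automorphism of $T$. We call this data a {\em presentation} and denote it $(A,T)$.

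A presentation is a point of the product of an affine space and a Grassmannian, on which $GL(A)\times GL(T)$ acts. Its stabilizer $\Gamma$ maps onto the subgroup of finite index in $\Aut(\A)$ that preserves the class of $P$. The kernel is the quotient of $A^\times$ by the group of tensor automorphisms of $\id_\A$. This makes $\Aut(\A)$, and likewise $\Aut^{br}(\C)$, an affine algebraic group, independently of $P$, cf.\ \cite{DEN}. For a presentation of a braided category $\Z(\A)$ with underlying algebra $\Lambda$ we get from \S\ref{conventions}(v) that
\begin{equation}
\label{dimension}
\dim\Gamma=\dim\BrPic(\A)+\dim\Lambda .
\end{equation}
Every subgroup $\mathbb{G}_a$ or $\mathbb{G}_m$ of the group of autoequivalences is the image of such a subgroup of $\Gamma$. The homomorphism $\Aut(\A)\to\Aut^{br}(\Z(\A))$ is algebraic, since a presentation of $\Z(\A)$ can be built functorially from one of $\A$, as in Lemma~\ref{center family} below.

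\section{Unipotent algebras}
\label{unipotent section}

In this section and the next one $\C$ is a non-degenerate braided tensor category and $G=\Aut^{br}(\C)$.

\subsection{Definition and the associated graded category}

\begin{definition}
A simple commutative algebra $R$ in $\C$ is {\em unipotent} if every simple $R$-module is local. It is {\em of Nichols type} if $\C_R\simeq\Rep_\D(B)$ over $\D=\C_R^\loc$ for a Nichols algebra $B$ in $\D$.
\end{definition}

\begin{lemma}
\label{transitivity}
Let $R$ be a unipotent algebra in $\C$ and let $R'$ be a unipotent algebra in $\D=\C_R^\loc$. Then $R'$ is a unipotent algebra in $\C$.
\end{lemma}
\begin{proof}
The algebra $R'$ is simple and commutative in $\C$, and $\C_{R'}^\loc=\D_{R'}^\loc$. A simple $R'$-module $M$ in $\C$ contains a simple $R$-submodule $Y$, which lies in $\D$. So $M$ is a quotient of $Y\ot_RR'$. Hence it is a simple object of $\D_{R'}$ and is local.
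\end{proof}

Let $R$ be unipotent and let $(A,T)$ be a presentation of $\C_R$. Then $\D=\Rep(A/J)$ for an ideal $J$, which is nilpotent because $\D$ contains all simple objects. Filter $A$ by the powers of $J$, and put
\begin{equation}
\label{canonical filtration}
\Fil^nT=\sum_{a+b=n}T\cdot(J^a\ot_k J^b).
\end{equation}
The quotient $\Fil^nT/\Fil^{n+1}T$ is a sum of tensor products of objects $J^a/J^{a+1}$, so it lies in $\D$. Therefore $J\Fil^nT\subset\Fil^{n+1}T$. The associativity constraint and the half braidings of objects of $\D$ preserve these filtrations by naturality. We call this the {\em canonical filtration}. The pair $(\gr A,\gr T)$ defines a monoidal category $\gr\C_R$.

\begin{lemma}
\label{gr}
We have $\gr\C_R\simeq\Rep_\D(B_R)$ over $\D$, where $B_R$ is a connected graded Hopf algebra generated in degree one. If $\C_R\simeq\Rep_\D(H)$ over $\D$, then $B_R\cong\gr H:=\bigoplus_n H_+^n/H_+^{n+1}$.
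\end{lemma}
\begin{proof}
The right $A\ot A$-module $T$ is projective, so $\gr T$ is induced from its component of degree zero. That component defines the tensor product of $\D$. Hence restriction to $A/J\subset\gr A$ is a retraction of $\gr\C_R$. Its monad $\gr A\ot_{A/J}-$ is graded, is the identity in degree zero, and is generated in degree one. This gives $B_R$. For the last statement note that $J^nM=H_+^nM$ for every $H$-module $M$.
\end{proof}

\subsection{Opposite algebras}

\begin{definition}
An ordered pair $(R,R')$ of unipotent algebras is {\em opposite} if $\FPdim(R)=\FPdim(R')$ and the injection
\begin{equation}
\label{opposite}
\Hom_\C(\be,\,Y)\to\Hom_\C(\be,\,R'\ot Y)
\end{equation}
given by the unit of $R'$ is bijective for every local $R$-module $Y$.
\end{definition}

Both sides of \eqref{opposite} are left exact in $Y$. So it suffices to compare their dimensions for one injective cogenerator of $\C_R^\loc$.

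Let $H$ be a Hopf algebra in a non-degenerate category $\D$. The forgetful functors $F_+:\YD(H)\to\Rep_\D(H)$ and $F_-:\YD(H)\to\Rep_\D(H^*)$ are central and surjective. Let $I_\pm$ be their right adjoints and put $R_\pm=I_\pm(\be)$. These algebras have dimension $\FPdim(H)$. Their categories of modules are $\Rep_\D(H)$ and $\Rep_\D(H^*)$, and in both cases the local modules are the objects of $\D$. Thus $R_+$ and $R_-$ are unipotent exactly when the augmentation ideals of $H$ and $H^*$ are nilpotent.

\begin{proposition}
\label{pairs}
\begin{enumerate}
\item[(i)] If $R_+$ and $R_-$ are unipotent then the pairs $(R_+,R_-)$ and $(R_-,R_+)$ are opposite.
\item[(ii)] Let $(R,R')$ be an opposite pair in $\C$. There is a Hopf algebra $H$ in $\D=\C_R^\loc$ and a braided equivalence $\C\simeq\YD(H)$ taking $(R,R')$ to $(R_+,R_-)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The $H$-module $F_+(R_-)$ is coinduced from $\be$. So for $Y\in\D$ we have
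\[
\Hom(\be,\,R_-\ot I_+(Y))=\Hom_H(\be,\,F_+(R_-)\ot Y)=\Hom_\D(\be,Y)=\Hom(\be,\,I_+(Y)).
\]
For the second pair replace $H$ by $H^*$.

(ii) Let $\A=\C_R$. By \eqref{factorization}, $R'$ is a commutative algebra in $\Z(\A)$. Denote its image in $\A$ by $N$. For $Y\in\D$, with dual $Y^*$ in $\D$, we have
\begin{equation}
\label{socle}
\Hom_\A(Y,N)=\Hom_\C(\be,\,R'\ot Y^*)=\Hom_\C(\be,Y^*)=\Hom_\D(Y,\be).
\end{equation}
All simple objects of $\A$ lie in $\D$, so the socle of $N$ is its unit. Hence $N$ is simple and $\A_N$ is a tensor category. By \eqref{Schauenburg} and \eqref{factorization} its dimension is $\FPdim(\D)$. The functor $\D\to\A_N$ is fully faithful by \eqref{socle}, so it is an equivalence.

We obtain a tensor functor $\omega:\A\to\A_N\simeq\D$. Since $\D^\rev$ centralizes $R'$, its half braidings descend to $\A_N$. So $\omega$ is a retraction, and $\A\simeq\Rep_\D(H)$ for a Hopf algebra $H$. Taking centralizers of $\D^\rev$ in the centers we get $\C\simeq\YD(H)$ with $R=R_+$.

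The multiplication of $N$ is an algebra homomorphism $\varepsilon:\omega(N)\to\be$. By the definition of the tensor product in $\A_N$, it intertwines the half braiding of $R'$ with the trivial half braiding of $\be$. The coaction on a Yetter-Drinfeld module is determined by its half braiding with the regular module. Therefore $\varepsilon$ is $H$-colinear, i.e., it is an algebra homomorphism $F_-(R')\to\be$. The adjoint homomorphism $R'\to R_-$ is injective since $R'$ is simple, and it is bijective for dimension reasons.
\end{proof}

\begin{proposition}
\label{H is Nichols}
If $R$ and $R'$ in Proposition~\ref{pairs}(ii) are both of Nichols type, then $H$ is a Nichols algebra.
\end{proposition}
\begin{proof}
By Lemma~\ref{gr}, $\gr H$ and $\gr(H^*)$ are Nichols algebras. The image of $\Prim(H)\cap H_+^n$ in $H_+^n/H_+^{n+1}$ is primitive, so it vanishes for $n\geq 2$. As $H_+$ is nilpotent, $\Prim(H)\to Q(H)$ is injective. The same argument for $H^*$ shows that it is surjective. Let $V=\Prim(H)\cong Q(H)$.

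The homomorphism of Hopf algebras $T(V)\to H$ is surjective because $H_+$ is nilpotent. Dually, the projection $H\to Q(H)=V$ lifts to an injective homomorphism of Hopf algebras $H\to T^c(V)$. The composition extends $\id_V$, so its image $H$ is the Nichols algebra of $V$.
\end{proof}

\subsection{Adapted cocharacters}

Let $R$ be of Nichols type. Choose an equivalence $\C_R\simeq\Rep_\D(B)$ over $\D$ with $B$ a Nichols algebra. For $c\in k^\times$ the automorphism $c^{\deg}$ of $B$ gives an autoequivalence $\phi_c$ of $\C_R$ over $\D$. It acts on $\Z(\C_R)=\C\bt\D^\rev$ as $\lambda(c)\bt\id$, where $\lambda:\mathbb{G}_m\to G$ is a cocharacter. We say that $\lambda$ is {\em adapted} to $R$. In this case $g\lambda g^{-1}$ is adapted to $g(R)$ for every $g\in G$.

\begin{lemma}
\label{adapted}
Let $\lambda$ and $\lambda'$ be adapted to $R$.
\begin{enumerate}
\item[(i)] The element $\lambda(c)\lambda'(c)^{-1}$ is unipotent for every $c\in k^\times$.
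\item[(ii)] If $R\neq\be$ then $\lambda$ is non-trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(A,T)$ be the presentation of $\C_R$ defined by its minimal projective generator. In $\Rep_\D(B)$ this generator is $B\ot P$, where $P$ is the minimal projective generator of $\D$. So the equivalence defining $\lambda$ gives a grading of $(A,T)$, and $\phi_c$ is the corresponding scaling automorphism. This grading splits the canonical filtration, since $B$ is generated in degree one. The same holds for $\lambda'$. The ratio of the two scaling automorphisms is the identity on $(\gr A,\gr T)$. Hence it is unipotent, and so is its image in $G$.

(ii) Let $Y$ be a simple quotient of $B_1$. The regular module has a quotient which is a non-split extension of $\be$ by $Y$, and $\phi_c$ multiplies its class by $c$. A tensor isomorphism $\phi_c\cong\id$ acts on $Y$ by a root of unity, because $\be$ occurs in some positive tensor power of $Y$. So $\phi_c$ has infinite order if $c$ does. Now apply \S\ref{conventions}(v).
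\end{proof}

\begin{proposition}
\label{not in radical}
Let $R\neq\be$ be of Nichols type and let $g\in G$ be such that the pair $(R,\,g(R))$ is opposite. Then $g$ does not belong to the unipotent radical $U$ of $G$.
\end{proposition}
\begin{proof}
By Propositions~\ref{pairs} and \ref{H is Nichols} we may assume that $\C=\YD(H)$ for a Nichols algebra $H$, with $R=R_+$ and $g(R)=R_-$. The grading of $H$ gives a cocharacter $\lambda$ adapted to $R_+$. It acts on the Nichols algebra $H^*$ with the opposite weights, so $\lambda^{-1}$ is adapted to $R_-$. Hence $g^{-1}\lambda^{-1}g$ is adapted to $R$.

By Lemma~\ref{adapted}(i) the element $\lambda(c)\,g^{-1}\lambda(c)g$ is unipotent. If $g\in U$, then its image in $G/U$ is the image of $\lambda(c)^2$, which is also semisimple. So $\lambda(c)^2\in U$ for all $c$, and $\lambda$ is trivial. This contradicts Lemma~\ref{adapted}(ii).
\end{proof}

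\section{Limits of one-parameter subgroups of the Picard group}
\label{limit section}

\subsection{The canonical algebra}

Let $\E=\C\bt\C^\op$. The braiding identifies $\E$ with $\C\bt\C^\rev\simeq\Z(\C)$, and we regard $\E$ as braided in this way. Let $L\in\E$ be the internal endomorphism algebra of $\be$ in the $\E$-module category $\C$. It is the Lagrangian algebra $I(\be)$ of \S\ref{algebras}. The equivalence $\E_L\simeq\C$ takes $(X\bt Y)\ot L$ to $X\ot Y$.

For $g\in G$ put $L_g=(g\bt\id)(L)$. It follows that
\begin{gather}
\label{Hom formula}
\Hom_\E(\be,\,(X\bt Y)\ot L_g)=\Hom_\C(\be,\,g^{-1}(X)\ot Y),\\
\label{two inductions}
(g(X)\bt\be)\ot L_g\cong(\be\bt X)\ot L_g\quad\text{as $L_g$-modules}.
\end{gather}
We have $(g\bt g)(L)\cong L$ by transport of structure. Let $\sigma:\E^\op\to\E$ be the tensor equivalence permuting the factors. The algebras $L$ and $\sigma(L)$ represent the lax monoidal functors taking $X\bt Y$ to $\Hom(X\ot Y,\be)$ and to $\Hom(Y\ot X,\be)$. Hence $\sigma(L)\cong(\delta\bt\id)(L)$, where $\delta$ is a double dual functor. Consequently there is an isomorphism of algebras
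\begin{equation}
\label{swap}
\sigma(L_g)\cong(\delta\bt\id)(L_{g^{-1}}).
\end{equation}
These statements remain true after any extension of the ground field. The algebra $L$ also remains simple, since the simple $L$-module $L$ is absolutely simple.

\subsection{Construction of the limit}

Let $u$ be a non-trivial homomorphism from $\mathbb{G}_a$ or $\mathbb{G}_m$ to $G$, lifted to the stabilizer of a presentation of $\C$. Let $t$ be the coordinate on its source. Put $z=t^{-1}$, $O=k[[z]]$, and $K=k((z))$.

Fix a presentation of $\E$ with underlying algebra $E$. Formula \eqref{tensor formula} defines tensor products of modules over $E\ot O$ and over $E\ot K$. We have a simple commutative algebra $L_K=L_{u(t)}$ over $K$. Its limit will be defined by the spectral norm, as in the reduced fiber theorem of non-archimedean geometry.

By a {\em submodule} we mean here a finitely generated $E\ot O$-submodule of $L_K$. A {\em lattice} is a submodule spanning $L_K$. The product $XY$ of two submodules is the image of $X\ot Y$. This product is associative, commutative, and distributive over sums. Choose a lattice $L_0$ that contains the unit and satisfies $L_0L_0\subset L_0$. For example, add the unit to a sufficiently small multiple of any lattice. For a submodule $X\neq0$ set
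\[
\nu_0(X)=\max\{m\mid X\subset z^mL_0\},\qquad \nu(X)=\lim_{n\to\infty}\nu_0(X^n)/n .
\]
The limit exists since $\nu_0(XY)\geq\nu_0(X)+\nu_0(Y)$. It is finite: $XL_0$ spans a non-zero ideal of $L_K$, so $XL_0\supset z^mL_0$ for some $m$, whence $\nu_0(X^n)\leq mn$. It does not depend on $L_0$, as any two lattices are commensurable. From $(XY)^n=X^nY^n$ and $(X+Y)^n=\sum_iX^iY^{n-i}$ we obtain
\begin{equation}
\label{norm}
\begin{gathered}
\nu(XY)\geq\nu(X)+\nu(Y),\qquad \nu(X+Y)=\min(\nu(X),\nu(Y)),\\
\nu(zX)=\nu(X)+1,\qquad \nu(X^n)=n\,\nu(X).
\end{gathered}
\end{equation}

Applied to cyclic submodules, $\nu$ is an additive ultrametric norm on the vector space $L_K$. Since $K$ is complete and discretely valued, $L_K$ has an orthogonal basis. So $\nu$ takes finitely many values modulo $\mathbb{Z}$. The set of values is closed under positive integer multiples by \eqref{norm}. Hence it is contained in $\frac1N\mathbb{Z}$ for some $N$.

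The lattices $L^{\geq a}=\{x\mid\nu(x)\geq a\}$ form a multiplicative filtration. The associated graded algebra $\gr L_K$ is free over $k[z^{\pm1}]$. Define a commutative algebra in $\E$ by
\[
L_\infty=\gr L_K/(z-1).
\]
Because of the grading, replacing $z-1$ by $z-c$ with $c\in k^\times$ gives an isomorphic algebra. Put $z'=z^{1/N}$ and $O'=k[[z']]$. Then $L_\infty$ is the reduction modulo $z'$ of the $O'$-algebra
\[
L'=\sum_{a\in\frac1N\mathbb{Z}}z^{-a}\,O'L^{\geq a},
\]
which is a lattice in $L_K\ot_Kk((z'))$.

\begin{lemma}
The algebra $L_\infty$ is Lagrangian.
\end{lemma}
\begin{proof}
The algebra $L_\infty$ is graded by $\frac1N\mathbb{Z}/\mathbb{Z}$, and its largest nilpotent ideal is homogeneous. By the last identity in \eqref{norm}, no non-zero subobject of a homogeneous component is nilpotent. So $L_\infty$ is a product of simple algebras by Theorem~\ref{CSZ}.

Suppose that it is a direct sum of two non-zero ideals, and let $J_1,J_2\subset L'$ be their preimages. Then $J_1+J_2=L'$ and $J_1J_2\subset z'L'$. So $J_1^n+J_2^n=L'$ and $J_1^nJ_2^n\subset (z')^nL'$. For $n\gg m$ the images of $J_1^n$ and $J_2^n$ in $L'/(z')^mL'$ do not depend on $n$ and are complementary ideals. Passing to the limit in $m$ we decompose $L'$, which is impossible since its generic fiber is simple.

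Finally, $L_\infty$ has the same composition factors as $L$, so it has the same Frobenius-Perron dimension.
\end{proof}

Let $R_1\bt\be$ and $\be\bt R_2$ be the largest subobjects of $L_\infty$ lying in the two factors of $\E$. They are commutative subalgebras.

\begin{theorem}
\label{limit}
The algebras $R_1$ and $R_2$ are unipotent, and at least one of them is different from $\be$. If the source of $u$ is $\mathbb{G}_a$, then $R_1\cong R_2$ as objects of $\C$.
\end{theorem}
\begin{proof}
A nilpotent ideal of $R_1$ generates a nilpotent ideal of $L_\infty$, and $\Hom(\be,R_1)=k$. So $R_1$ is simple by Theorem~\ref{CSZ}.

Let $X$ be a simple object of $\C$. It is fixed by $u(t)$ up to isomorphism, since the source of $u$ is connected. By \eqref{two inductions} the $L'$-modules $(X\bt\be)\ot L'$ and $(\be\bt X)\ot L'$ are lattices in isomorphic modules. Hence their reductions
\[
(X\bt\be)\ot L_\infty\qquad\text{and}\qquad(\be\bt X)\ot L_\infty
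\]
have the same composition factors over $L_\infty$, and so over $R_1\bt\be$. The second module is local over $R_1\bt\be$, because $L_\infty$ is commutative and the two factors of $\E$ centralize each other. The first module contains $(X\ot R_1)\bt\be$. Every simple $R_1$-module is a quotient of some $X\ot R_1$, so it is local. The same argument applies to $R_2$.

The substitution $t\mapsto t+c$, respectively $t\mapsto ct$, is an automorphism of $K$ preserving the valuation. It takes $L_K$ to $(u(c)\bt\id)(L_K)$. Since $\nu$ is canonical,
\begin{equation}
\label{invariance}
(u(c)\bt\id)(L_\infty)\cong L_\infty
\end{equation}
as algebras. Suppose that $R_1=R_2=\be$. Then the free module functors $F_1$ and $F_2$ from the two factors of $\E$ to $\E_{L_\infty}$ are fully faithful. They are equivalences because $L_\infty$ is Lagrangian. By \eqref{invariance} there is a tensor autoequivalence $\phi$ of $\E_{L_\infty}$ with $\phi F_1\cong F_1u(c)$ and $\phi F_2\cong F_2$. So $u(c)\cong\id$ for all $c$, a contradiction.

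In the additive case the substitution $t\mapsto-t$ also preserves the valuation, and it inverts $u(t)$. So \eqref{swap} gives $\sigma(L_\infty)\cong(\delta\bt\id)(L_\infty)$. Thus $R_2\cong\delta(R_1)$, and $\delta(R_1)\cong R_1$ because $\C$ is braided.
\end{proof}

\begin{corollary}
\label{finite Levi}
There is a unipotent algebra $R$ in $\C$ such that $\Aut^{br}(\C_R^\loc)$ is finite.
\end{corollary}
\begin{proof}
An infinite affine algebraic group contains $\mathbb{G}_a$ or $\mathbb{G}_m$. So if $G$ is infinite, Theorem~\ref{limit} gives a unipotent algebra $R\neq\be$. (The categories $\C$ and $\C^\rev$ have the same unipotent algebras.) We have $\FPdim(\C_R^\loc)\leq\FPdim(\C)/4$. The result follows by induction from Lemma~\ref{transitivity}.
\end{proof}

\subsection{A criterion for reductivity}

\begin{theorem}
\label{criterion}
Let $\C$ be a non-degenerate braided tensor category in which every unipotent algebra is of Nichols type. Then $\Pic(\C)\cong\Aut^{br}(\C)$ is reductive.
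\end{theorem}
\begin{proof}
Otherwise the unipotent radical of $G$ contains a non-trivial additive one-parameter subgroup $u$. Let $L_\infty$ be its limit. By Theorem~\ref{limit} the algebra $R_1$ is unipotent, $R_1\neq\be$, and $R_2\cong R_1$ as objects. By assumption we may take $\C=\YD(B)$ and $R_1=R_+$, where $B\neq\be$ is a Nichols algebra. The algebra $R_-$ is of Nichols type as well. We claim that the pair $(R_-,\,u(-c)(R_-))$ is opposite for generic $c\in k$.

By Proposition~\ref{pairs}(i) the natural map
\begin{equation}
\label{first factor}
\Hom_\E(\be,M)\to\Hom_\E(\be,\,(R_-\bt\be)\ot M)
\end{equation}
is bijective when $M$ is the external product of a local $R_+$-module and an object of $\C^\op$. Injective local $(R_+\bt\be)$-modules are sums of such products. By left exactness, \eqref{first factor} is bijective for every local $(R_+\bt\be)$-module $M$.

Let $Y$ be an injective cogenerator of $\C_{R_-}^\loc$. For all but finitely many $c$ we have
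\begin{align*}
\dim\Hom_\C(\be,\,u(-c)(R_-)\ot Y)
&=\dim\Hom_\E(\be,\,(R_-\bt Y)\ot L_{u(c)})\\
&\leq\dim\Hom_\E(\be,\,(R_-\bt Y)\ot L_\infty)\\
&=\dim\Hom_\E(\be,\,(\be\bt Y)\ot L_\infty)\\
&=\dim\Hom_\C(\be,\,R_2\ot Y)\\
&=\dim\Hom_\C(\be,\,Y).
\end{align*}
The first line is \eqref{Hom formula}. The second is upper semicontinuity, since for generic $c$ the dimension equals that over $K$. The third is \eqref{first factor} and the fourth is the definition of $R_2$. The last line holds because $R_2\cong R_+$ and the pair $(R_-,R_+)$ is opposite.

This proves the claim, which contradicts Proposition~\ref{not in radical}.
\end{proof}

\section{Degenerations and the Brauer-Picard group}
\label{degeneration section}

\subsection{Degenerations and their centers}

Let $S=k[s]$, graded by $\deg s=-1$.

\begin{definition}
A {\em degeneration} $\A_S$ is a graded presentation over $S$ all of whose fibers are tensor categories. That is, it consists of a graded $S$-algebra $A_S$, a graded bimodule $T_S$, and a graded unit module, all finite and free over $S$, with constraints of degree zero, such that the reduction modulo $s-c$ presents a tensor category $\A_c$ for every $c\in k$. We say that $\A_1$ {\em degenerates} to $\A_0$.
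\end{definition}

The grading identifies $\A_c$ with $\A_1$ for $c\neq0$. The Rees construction applied to the filtration \eqref{canonical filtration} is a degeneration of $\C_R$ to $\gr\C_R$. Below we use that a finite $S$-free $A_S$-module is projective if all its fibers are.

\begin{lemma}
\label{center family}
The centers $\Z(\A_c)$ are the fibers of a degeneration $\Z(\A_S)$ of braided categories. Their Lagrangian algebras $I_c(\be)$ are the fibers of a graded $S$-free algebra in $\Z(\A_S)$. Moreover, $\FPdim(\A_0)=\FPdim(\A_1)$.
\end{lemma}
\begin{proof}
Let $X$ be a finite $S$-free module. Then $X\ot A_S$ is projective, so the right adjoint $\underline{\Hom}(X,-)$ of $X\ot-$ commutes with base change. The canonical map $\underline{\Hom}(X,\be)\ot Y\to\underline{\Hom}(X,Y)$ is an isomorphism on fibers. So it is an isomorphism for $S$-free $Y$, and $X$ has a dual. The same holds on the other side.

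Hence the center is the category of modules over the monad
\[
Z(X)=\int^YY^*\ot X\ot Y,
\]
see \cite{DS}. Write $Y^\vee$ for the $S$-linear dual. Then $Z(X)$ is the value of the exact functor $Y^\vee\bt Y'\mapsto Y^*\ot X\ot Y'$ on the $S$-free bimodule $A_S^\vee$. So it is $S$-free and its formation commutes with base change. Thus the center is presented by the $S$-free algebra $\Lambda_S=Z(A_S)$ and the $S$-free bimodule $T_S\ot_{A_S\ot A_S}(\Lambda_S\ot_S\Lambda_S)$. The left $A_S$-module $\Lambda_S$ is projective, so $I(\be)=\Hom_{A_S}(\Lambda_S,\be)$ commutes with base change too. All these constructions respect the grading.

Specialization is a homomorphism from the Grothendieck ring of $\A_1$ to that of $\A_0$ which preserves positivity. So it preserves Frobenius-Perron dimensions of objects. Applying this to $I(\be)$ gives the last statement.
\end{proof}

\begin{proposition}
\label{jump}
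If $\A_1$ degenerates to $\A_0$ then $\dim\BrPic(\A_0)\geq\dim\BrPic(\A_1)$. Equality holds if and only if $\A_0$ and $\A_1$ are Morita equivalent. In this case $\Z(\A_S)$ is isomorphic to the constant degeneration $\Z(\A_0)\ot S$ by an isomorphism of degree zero that is the identity modulo $s$.
\end{proposition}
\begin{proof}
Choose homogeneous bases. The presentations of $\Z(\A_c)$ become points $y_c$ of a variety acted on by a product $\mathbf{G}$ of two general linear groups, as in \S\ref{presentations}. The grading is a cocharacter $\gamma$ of $\mathbf{G}$ with $y_c=\gamma(c)y_1$ and $y_0=\lim_{c\to0}y_c$. Either $y_0\in\mathbf{G}y_1$, or the stabilizer of $y_0$ has larger dimension than that of $y_1$. So the first two statements follow from \eqref{dimension} and \S\ref{conventions}(ii).

For the last one we argue as in \cite{BMRT}. Let $\mathbf{U}$ be the group of $p\in\mathbf{G}$ with $\lim_{c\to0}\gamma(c)p\gamma(c)^{-1}=1$. The points of the smooth variety $\mathbf{G}y_0$ attracted to $y_0$ form a Bia{\l}ynicki-Birula cell, whose tangent space at $y_0$ is the sum of the positive weight spaces. The orbit $\mathbf{U}y_0$ lies in this cell and has the same tangent space. So it is a $\gamma$-stable open neighborhood of $y_0$ in the cell, hence the whole cell. Thus $y_1=py_0$ with $p\in\mathbf{U}$, and $\gamma(s)p\gamma(s)^{-1}$ is the required isomorphism.
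\end{proof}

\begin{definition}
\label{def poly}
A tensor category $\A$ is {\em polystable} if for every degeneration $\A_S$ with $\A_1$ Morita equivalent to $\A$, the category $\A_0$ is also Morita equivalent to $\A$.
\end{definition}

\begin{corollary}
\label{existence}
Every tensor category $\A$ is taken to a polystable one by a finite sequence of Morita equivalences and degenerations.
\end{corollary}
\begin{proof}
These operations preserve $\FPdim(\A)$. This number bounds the size of the minimal presentation of $\Z(\A)$, and so it bounds $\dim\BrPic(\A)$. Among the categories obtained from $\A$ choose one whose Brauer-Picard group has the largest dimension. It is polystable by Proposition~\ref{jump}.
\end{proof}

We call such a category a {\em polystable limit} of $\A$.

\subsection{Unipotent algebras in the center of a polystable category}

Let $\D$ be non-degenerate. We say that a degeneration $\A_S$ is {\em positive over $\D$} if the following conditions hold.
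\begin{enumerate}
\item[(i)] It contains the constant degeneration $\D\ot S$, with a lift to $\D^\rev\ot S\to\Z(\A_S)$, all in degree zero.
\item[(ii)] We have $\A_0=\Rep_\D(B)$ for a connected graded Hopf algebra $B$. Its graded presentation $(A_0,T_0)$ is the one defined by $B\ot P$, where $P$ is a projective generator of $\D$.
\end{enumerate}
In particular, $A_0$ and $T_0$ live in non-negative degrees.

\begin{lemma}
\label{positive}
Let $\A_S$ be positive over $\D$. If $\A_1$ and $\A_0$ are Morita equivalent, then they are equivalent over $\D$, up to a braided autoequivalence of $\D$.
\end{lemma}
\begin{proof}
Identify $\Z(\A_S)$ with $\Z(\A_0)\ot S$ by Proposition~\ref{jump}. At $s=1$ this gives a braided equivalence $\Psi:\Z(\A_1)\to\Z(\A_0)$. The algebra of Lemma~\ref{center family} becomes a graded $S$-free algebra in $\Z(\A_0)\ot S$ with fibers $\Psi(I_1(\be))$ and $I_0(\be)$. Let $M$ be the underlying algebra in $\A_0\ot S$.

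The object $I_0(\be)=\int_YY\ot Y^*$ is the image of the bimodule $A_0$ under the exact functor $Y\bt Y'^\vee\mapsto Y\ot Y'^*$. Simple objects of $\A_0$ lie in $\D$, where duals and tensor products preserve degree zero. Therefore $I_0(\be)$ lives in non-negative degrees, and $M$ has an $S$-basis of elements of non-negative degree.

Let $M'$ be the $S$-span of the components of $M$ of positive degree. It is a submodule and an ideal, since $A_0$ and $T_0$ are non-negatively graded. The quotient $M/M'$ has a basis in degree zero. So it is the constant family whose fiber is the degree zero quotient of $I_0(\be)$. The counit $I_0(\be)\to\be$ factors through that quotient. Setting $s=1$ we obtain a homomorphism of algebras $\Psi(I_1(\be))\to\be$ in $\A_0$.

The adjoint homomorphism $\Psi(I_1(\be))\to I_0(\be)$ is an isomorphism, as both algebras are Lagrangian. Passing to modules we get a tensor equivalence $\A_1\simeq\A_0$ inducing $\Psi$.

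It remains to see that $\Psi$ preserves $\D^\rev$. If $Y\in\D^\rev$ is simple, then $\Psi(Y)$ and $Y$ are fibers of one $S$-free family of objects of $\Z(\A_0)$. They have the same composition factors, so $\Psi(Y)\cong Y$. Being non-degenerate, $\D^\rev$ is a Deligne factor of both centers \cite{LW}. Now use \S\ref{conventions}(iv).
\end{proof}

\begin{proposition}
\label{poly implies Nichols}
If $\A$ is polystable then every unipotent algebra in $\C=\Z(\A)$ is of Nichols type.
\end{proposition}
\begin{proof}
Let $R$ be unipotent and put $\D=\C_R^\loc$. By \S\ref{algebras} there is a Lagrangian algebra $W$ in $\D^\rev$.

Let $\A_S$ be any positive degeneration over $\D$ with $\A_1=\C_R$, and write $\A_0=\Rep_\D(H)$. We first show that $\A_0$ and $\A_1$ are Morita equivalent. The algebra $W$ is simple in each $\A_c$, since its subobjects lie in $\D$. The tensor categories $(\A_c)_W$ are the fibers of a degeneration, presented by the projective generator $A_S\ot W$. By \eqref{Schauenburg} and \eqref{factorization} its fibers at $1$ and at $0$ have centers $\C$ and $\YD(H)$. As $\A$ is polystable, $\YD(H)\simeq\C$. Hence $\Z(\A_0)\simeq\C\bt\D^\rev\simeq\Z(\A_1)$. So Lemma~\ref{positive} applies to every such $\A_S$.

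Apply it to the canonical filtration. By Lemma~\ref{gr} we get $\C_R\simeq\Rep_\D(B)$ over $\D$, where $B$ is connected graded and generated by $B_1$. We need to show that $\Prim(B)=B_1$.

Let $B^{(m)}$ be the coradical filtration of $B$. Define a decreasing Hopf algebra filtration by
\[
\Fil^nB=\bigoplus_d B_d\cap B^{(2d-n)}.
\]
The associated graded Hopf algebra $B'$ is that of the coradical filtration, with the component of degree $d$ and coradical degree $m$ placed in degree $2d-m$. It is connected because $m\leq d$. So the modules over the Rees algebra form a positive degeneration of $\C_R$, and Lemma~\ref{positive} gives an equivalence $\Rep_\D(B)\simeq\Rep_\D(B')$ preserving $\D$.

For an injective object $Y$ of $\D$ we have $\Ext^1_{\Rep_\D(B)}(\be,Y)=\Hom_\D(Q(B),Y)$, and similarly for $B'$. Hence $Q(B)\cong B_1$ and $Q(B')$ have the same length. On the other hand, $Q(B')$ contains the component of coradical degree one, which is $\Prim(B)\supset B_1$. Thus $\Prim(B)=B_1$.
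\end{proof}

\subsection{The main theorem}

For a tensor category $\B$ and a Hopf algebra $B$ in $\Z(\B)$ let $\Rep_\B(B)$ denote the tensor category of $B$-modules in $\B$.

\begin{theorem}
\label{main}
Let $\A$ be a polystable finite tensor category.
\begin{enumerate}
\item[(i)] The group $\BrPic(\A)$ is reductive.
\item[(ii)] There is a tensor category $\B$ with finite Brauer-Picard group and a Nichols algebra $B$ in $\Z(\B)$ such that $\A$ is Morita equivalent to $\Rep_\B(B)$.
\end{enumerate}
Every finite tensor category has a polystable limit, and this limit has both properties.
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{Phi}, Proposition~\ref{poly implies Nichols}, and Theorem~\ref{criterion}.

For (ii) choose $R$ in $\C=\Z(\A)$ as in Corollary~\ref{finite Levi}, and put $\D=\C_R^\loc$. By Proposition~\ref{poly implies Nichols}, $\C_R\simeq\Rep_\D(B)$ for a Nichols algebra $B$. Let $W$ be a Lagrangian algebra in $\D^\rev\subset\Z(\D)$ and put $\B=\D_W$. By \eqref{Schauenburg}, $\Z(\B)\simeq\D$, so $\BrPic(\B)$ is finite. The category $\Rep_\B(B)=(\C_R)_W$ has center $(\C\bt\D^\rev)^\loc_W\simeq\C$. So it is Morita equivalent to $\A$.

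The last statement is Corollary~\ref{existence}.
\end{proof}

\subsection{The obstruction to polystability}

\begin{theorem}
\label{H3}
Suppose that $\A_1$ degenerates to $\A_0$ and that $\Ext^3_{\Z(\A_0)}(\be,\be)=0$. Then $\A_1$ is Morita equivalent to $\A_0$.
\end{theorem}
\begin{proof}
We deform the regular $\A_0$-bimodule category. Let $\widehat S=k[[s]]$ and let $\widehat\A$ be the base change of $\A_S$ to $\widehat S$. Put $\N=\widehat\A\bt\A_0^\op$, with reduction $\N_0=\A_0\bt\A_0^\op$.

Let $C_0\in\N_0$ be the internal endomorphism algebra of a projective generator of the module category $\A_0$. Its category of modules is $\A_0$, and its category of bimodules is $\Z(\A_0)$. The generator is injective, so $C_0$ is an injective, hence projective, object of $\N_0$. Therefore the Hochschild complex $\Hom(C_0^{\ot n},C_0)$ computes $\Ext^n_{\Z(\A_0)}(\be,\be)$.

Lift $C_0$ to a projective object $C$ of $\N$. For all $n\geq0$ the $\widehat S$-module $\Hom(C^{\ot n},C)=\Hom(C^*\ot C^{\ot n},\be)$ is free, with reduction $\Hom(C_0^{\ot n},C_0)$. The obstructions to lifting the multiplication of $C_0$ order by order are Hochschild $3$-cocycles, and they are coboundaries by assumption. So $C$ has an associative multiplication. The unit of $C_0$ lifts to an idempotent of $\Hom(\be,C)$, which is a unit of $C$ by Nakayama's lemma.

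The category $\M$ of $C$-modules is the category of modules over a finite free $\widehat S$-algebra. It has commuting actions of $\widehat\A$ and $\A_0$, and it reduces to the regular bimodule category. Let $m$ be a projective generator of $\M$, and let $C'\in\widehat\A$ be its internal endomorphism algebra. The functor $\underline{\Hom}(m,-)$ is an exact faithful $\widehat\A$-module functor. It preserves $\widehat S$-freeness and commutes with reduction. So it identifies $\M$ with $\widehat\A_{C'}$.

The action of $\A_0$ is then a monoidal functor $\Theta$ from $\A_0\ot\widehat S$ to the category of $C'$-bimodules. Both sides are categories of modules over finite free $\widehat S$-algebras, and $\Theta$ is given by an $\widehat S$-free bimodule that is invertible modulo $s$. By Nakayama's lemma $\Theta$ is an equivalence.

Extend scalars to an algebraic closure $k'$ of $k((s))$. Then $C'$ is a simple bimodule over itself, so it is an exact algebra by Theorem~\ref{CSZ}. Thus $\A_0\ot k'$ is Morita equivalent to $\widehat\A\ot k'\simeq\A_1\ot k'$. The dimension of the Brauer-Picard group does not change under extension of the ground field. So $\dim\BrPic(\A_0)=\dim\BrPic(\A_1)$, and Proposition~\ref{jump} applies.
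\end{proof}

\begin{corollary}
\label{final}
Let $\A$ be a finite tensor category and let $\A'$ be a polystable limit of $\A$. If $\Ext^3_{\Z(\A')}(\be,\be)=0$, then $\A$ is polystable, and so $\BrPic(\A)$ is reductive. In particular, if $\Ext^3(\be,\be)$ vanishes in the centers of all tensor categories of Frobenius-Perron dimension $d$, then all these tensor categories satisfy both conclusions of Theorem~\ref{main}.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{H3} to the degenerations leading from $\A$ to $\A'$, starting with the last one. None of them changes the Morita class.
\end{proof}

\end{document}
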